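\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of $L^{3,\infty}$-stability]{A short proof of the
$L^{3,\infty}$-stability of stationary Navier-Stokes flows in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koba's theorem on the stability of a stationary
exterior Navier-Stokes flow which is small in $L^{3,\infty}$ and has a constant
velocity at infinity. A small perturbation generates a unique global strong
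solution, which decays in $L^{3,\infty}$, in $L^{3,r}$ and in $L^\infty$. We use
one fixed point argument. All further bounds are read off from a Neumann series
for the linear equation that the fixed point satisfies. The only decay
estimates taken from the literature are those for the Oseen semigroup between
Lebesgue spaces. The argument removes the assumption $\nabla w\in L^2$ on the
stationary flow and improves the decay rate in $L^\infty$. We also show that one
regularity assertion of the original theorem needs a correction, which we
supply.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\subsection{Purposes}
We pursue two aims. One is to construct global strong $L^{3,\infty}$-solutions
near a stationary flow past an obstacle by as direct an argument as we can. The
other is to obtain from the same construction all the stability properties
found by Koba \cite{Kob17}.

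Let $\Omega\subset\mathbb R^3$ be an exterior domain with smooth boundary, and
let $u_\infty\in\mathbb R^3$ satisfy $|u_\infty|\le\gamma$. Suppose that
$u_\infty+w(x)$ is a stationary solution of
\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\Pi=\Div F_0,\quad \Div u=0
 &\text{in }\Omega\times(0,\infty),\\
u|_{\partial\Omega}=0,\quad \displaystyle\lim_{|x|\to\infty}u=u_\infty .
\end{cases}
\end{equation}
With the Helmholtz projection $P$ and the Oseen operator
$L=P(-\Delta+u_\infty\cdot\nabla)$, the perturbation $v=u-u_\infty-w$ obeys
\begin{equation}\label{P}
v_t+Lv+PN(v)=0,\qquad v|_{t=0}=v_0,
\end{equation}
where $N(v)=(v\cdot\nabla)v+(w\cdot\nabla)v+(v\cdot\nabla)w$. We consider two
conditions on $w$.

\begin{assumption}\label{A}
$\Div w=0$, and for some $3/2<\beta<3$,
\[
w\in L^{3,\infty}\cap L^{3\beta/(3-\beta),\infty},\qquad
\nabla w\in L^{\beta,\infty}.
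\]
\end{assumption}

\begin{assumption}\label{B}
Assumption \ref{A} holds, $w\in L^\infty$, and $\nabla w\in L^{3,\infty}$.
\end{assumption}

The stability problem for \eqref{NS} goes back to Heywood \cite{Hey70}, who
worked in $L^2$. Here we work in the Lorentz spaces $L^{q,r}=L^{q,r}(\Omega)$,
with norms $\|\cdot\|_{q,r}$, and use the function spaces and notions of
solution of \cite{Kob17}.

\begin{definition}[Function spaces]
We put $L^{q,r}_\sigma=PL^{q,r}$. The closures of $C_0^\infty(\Omega)$ and of
its solenoidal part $C^\infty_{0,\sigma}$ in $L^{3,\infty}$ are
$L^{3,\infty}_0$ and $L^{3,\infty}_{0,\sigma}$. For $3\le p<\infty$, $X_p$ is
the Banach space of all $z\in C((0,\infty);L^{3,\infty}_\sigma\cap
L^{p,\infty}_\sigma)$ with
\[
\|z\|_{X_p}=\sup_{t>0}\|z(t)\|_{3,\infty}
+\sup_{t>0}t^{\frac{p-3}{2p}}\|z(t)\|_{p,\infty}<\infty .
\]
\end{definition}

We write $S(t)=e^{-tL}$, $S^*(t)=e^{-tL^*}$ and
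$\mathcal F(v)=v\otimes v+w\otimes v+v\otimes w$, so that
$N(v)=\Div\mathcal F(v)$.

\begin{definition}[Solutions]
Let $v_0\in L^{3,\infty}_\sigma$ and $v\in X_3$.

(i) $v$ is a \emph{generalized mild solution} of \eqref{P} if, for all
$\psi\in L^{3/2,1}_\sigma$ and $t>0$,
\begin{equation}\label{weak}
\dual{v(t),\psi}=\dual{v_0,S^*(t)\psi}
+\int_0^t\dual{\mathcal F(v(s)),\nabla S^*(t-s)\psi}\,ds,
\end{equation}
and $\dual{v(t),\psi}\to\dual{v_0,\psi}$ as $t\to0$.

(ii) $v$ is a \emph{mild solution} if $v(t)\to v_0$ in $L^{3,\infty}$ as
$t\to0$ and
\begin{equation}\label{mild}
v(t)=S(t)v_0-\int_0^tS(t-s)PN(v(s))\,ds\qquad(t>0).
\end{equation}

(iii) A mild solution is \emph{strong} if the equation in \eqref{P} holds in
$L^{3,\infty}$ for every $t>0$.
\end{definition}

\subsection{Main Results and Key Ideas}
The four theorems below correspond, in order, to the four main theorems of
\cite{Kob17}. They all hold with the same constant $\delta$.

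\begin{theorem}[Generalized mild solution]\label{T1}
Let $3<p<\infty$. There are positive constants $\eta=\eta(\gamma)$,
$\delta=\delta(\gamma,p)$ and $C_0=C_0(\gamma,p)$ with the following property.
If $v_0\in L^{3,\infty}_\sigma$ and
\begin{equation}\label{small}
\|v_0\|_{3,\infty}<\delta,\qquad\|w\|_{3,\infty}<\delta,
\end{equation}
then \eqref{P} has a generalized mild solution $v\in X_p$ with
\[
\|v\|_{X_p}\le2C_0\|v_0\|_{3,\infty}<\eta .
\]
Every generalized mild solution $u\in X_3$ with the same datum and with
$\limsup_{t\to0}\|u(t)\|_{3,\infty}<\eta$ is equal to $v$.
\end{theorem}

In the next three theorems \eqref{small} is in force and $v$ is this solution.

\begin{theorem}[Stability]\label{T2}
{\rm(i)} If $v_0\in L^{\alpha,\infty}_\sigma$ with $3p/(p+3)<\alpha<3$, then
\[
\sup_{t>0}t^{\frac32(\frac1\alpha-\frac1q)}\|v(t)\|_{q,\infty}
\le C\|v_0\|_{\alpha,\infty}\qquad\text{for }q=\alpha,\ 3,\ p .
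\]
{\rm(ii)} Let $Z=L^{3,\infty}_{0,\sigma}$, or $Z=L^{3,r}_\sigma$ with
$1\le r<\infty$. If $v_0\in Z$, then $v\in BC([0,\infty);Z)$ with $v(0)=v_0$,
and $\|v(t)\|_Z\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[Mild solution and $L^\infty$-decay]\label{T3}
Let $w$ satisfy Assumption \ref{A}.

{\rm(i)} There is $C$, depending also on $w$, such that
\begin{align}
\|v(t)\|_\infty+\|\nabla v(t)\|_{3,\infty}
 &\le C(1+t^{-\frac12})\|v_0\|_{3,\infty} &&(t>0),\label{Y}\\
\|v(t)\|_\infty&\le Ct^{-\frac32(\frac13-\frac1p)}\|v_0\|_{3,\infty}
 &&(t\ge1).\label{inf1}
\end{align}
If $v_0$ is as in Theorem \ref{T2} {\rm(i)}, then
\begin{equation}\label{inf2}
\sup_{t\ge1}t^{\frac32(\frac1\alpha-\frac1p)}\|v(t)\|_\infty<\infty .
\end{equation}

{\rm(ii)} If $v_0\in L^{3,\infty}_{0,\sigma}$, then $v$ is the unique mild
solution of \eqref{P} in $X_3$, and $\nabla v(t)\in L^{3,\infty}_0$ for all
$t>0$.
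\end{theorem}

\begin{theorem}[Strong solution]\label{T4}
Let $w$ satisfy Assumption \ref{B} and let $v_0\in L^{3,\infty}_{0,\sigma}$.
Then $v$ is the unique strong solution of \eqref{P} in $X_3$. It satisfies
$Lv\in C((0,\infty);L^{3,\infty}_\sigma)$ and
\begin{equation}\label{reg}
v_t,\quad Lv+P(v\cdot\nabla)w\ \in\ C((0,\infty);L^{3,\infty}_{0,\sigma}).
\end{equation}
In particular, $Lv\in C((0,\infty);L^{3,\infty}_{0,\sigma})$ if
$\nabla w\in L^{3,\infty}_0$.
\end{theorem}

\begin{remark}\label{R}
We compare these statements with the arXiv text of \cite{Kob17}.

(i) Except for its versions of Theorems \ref{T1} and \ref{T2} (i), that paper
assumes $\nabla w\in L^2$. We never do. Theorems \ref{T1} and \ref{T2} use
nothing about $w$ beyond \eqref{small}, and $\delta$ is independent of
$\alpha$.

(ii) Its versions of Theorems \ref{T3} and \ref{T4} require $p>6$ and
$p>3\beta/(2\beta-3)$. They give the decay exponents $\frac{3-\beta}{2\beta}$
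in \eqref{inf1} and $\frac32(\frac1\alpha+\frac1\beta)-1$ in \eqref{inf2}. The
second condition on $p$ says that $\frac3{2p}<1-\frac3{2\beta}$, so our
exponents are strictly larger. Its bounds on bounded time intervals are all
contained in \eqref{Y}.

(iii) Generalized mild solutions are there called unique in $X_3$, but the
proof compares only solutions that are small in $L^{3,\infty}$ at all times.
Theorem \ref{T1} contains this form of uniqueness. We make no claim about
generalized mild solutions that are large near $t=0$. For mild and strong
solutions our uniqueness needs no such restriction.

(iv) It is asserted there that $Lv(t)\in L^{3,\infty}_{0,\sigma}$ whenever
Assumption \ref{B} holds and $\nabla w\in L^2$. This is false in general, as
the Appendix shows. The correct statement is \eqref{reg}.
\end{remark}

We turn to earlier work. For $u_\infty=0$, stability in $L^{3,\infty}$ was
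obtained by Borchers-Miyakawa \cite{BM95} and Kozono-Yamazaki \cite{KY98}, who
analysed the semigroup of the linearization at $w$. For $u_\infty\ne0$, Shibata
\cite{Shi01} constructed generalized mild solutions by the duality method of
Yamazaki \cite{Yam00}. That method rests on the bound
$\int_0^\infty\|\nabla S^*(t)\psi\|_{3,1}dt\le C\|\psi\|_{3/2,1}$, and hence on
an endpoint gradient estimate which interpolation of the Lebesgue estimates
does not give; see \cite{HS09,His20}. Koba \cite{Kob17} starts from the same
bound. He adds an $H^1$-theory for continuity at $t=0$, a second, local,
existence theorem and a continuation argument for mild solutions, and
fractional powers of $L$ in Lorentz spaces for regularity in time. Among later
works, Takahashi \cite{Tak20} uses the duality method for a body that starts to
rotate, and Okabe-Tsutsui \cite{OT17} study strong solvability in
$L^{n,\infty}(\mathbb R^n)$. Bradshaw-Wang \cite{BW24} give a short proof of
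the analogue of Theorem \ref{T2} (ii) in the whole space, and Bradshaw-Palmer
\cite{BP26} treat $L^2$-stability in general domains.

Our proof needs neither the endpoint estimate nor any of these three additions.
It is built on three observations.

First, the global estimates are driven by the weighted $L^{p,\infty}$-norm,
$p>3$. Then $\mathcal F(v)$ lies in $L^{m,\infty}$ with $m>3/2$, away from the
endpoint. The Duhamel term returns to $L^{p,\infty}$ by a splitting of the time
integral, and it lies in $L^{3,1}$ by direct integration.

Second, $L^{3,1}_\sigma$ is contained in every space $Z$ of Theorem \ref{T2}.
Stability in all these spaces, and continuity at $t=0$, therefore follow from
the single statement that $\|v(t)-S(t)v_0\|_{3,1}\to0$ as $t\to0$ and as
$t\to\infty$.

Third, once $v$ is known, it solves a linear equation $v=S(\cdot)v_0+Kv$. Thus
$v=\sum_nK^nS(\cdot)v_0$, and $v$ inherits from $S(\cdot)v_0$ every bound in a
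norm for which $K$ is a contraction. Used from time $0$, this gives decay. Used
on short intervals, it gives the bounds for $\|v\|_\infty$ and
$\|\nabla v\|_{3,\infty}$.

The individual devices are not new. The splitting in Lemma \ref{key} and its
use for uniqueness are due to Meyer \cite{Mey97}, and time-weighted norms are
used as in Kato \cite{Kat84}. That the Duhamel term is better than the linear
term is a theme of Cannone-Planchon \cite{CP00}. Propagating bounds along an
iteration which converges in another norm is the persistency principle; see
\cite{Lem02}. What we contribute is an arrangement of these devices that yields
the whole theorem.

\subsection{Notation}
We write $\|\cdot\|_q$ for the $L^q$-norm and put $L^{\infty,r}=L^\infty$. The
bracket $\dual{\cdot,\cdot}$ is the integral pairing on $\Omega$. Our
conventions are $(a\otimes b)_{jk}=a_jb_k$, $(\nabla a)_{jk}=\partial_ja_k$ and
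$(\Div F)_k=\sum_j\partial_jF_{jk}$. Given $p$ and $\beta$, we set
\[
\theta=\frac12-\frac3{2p},\qquad \frac1m=\frac13+\frac1p,\qquad
\kappa=\frac3{2\beta},\qquad [z]_\mu=\sup_{t>0}t^\mu\|z(t)\|_{p,\infty}.
\]
For $p>3$ we have $0<\theta<1/2$ and $3/2<m<3$; also $1/2<\kappa<1$. The
constant $\delta$ will be decreased finitely many times, each time in terms of
$\Omega$, $\gamma$ and $p$ only.

\subsection{Outline of this Paper}
Section \ref{s2} recalls the linear theory and proves the key estimate for the
Duhamel term. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s3},
Theorem \ref{T3} in Section \ref{s4}, and Theorem \ref{T4} in Section
\ref{s5}. The Appendix contains the example mentioned in Remark \ref{R} (iv).

\section{Preliminaries}\label{s2}

\subsection{Lorentz Spaces and Helmholtz Projection}
We use real interpolation \cite{BL76} and the weak H\"older inequality
\[
\|fg\|_{\ell,\infty}\le C\|f\|_{\ell_1,\infty}\|g\|_{\ell_2,\infty},\qquad
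1/\ell=1/\ell_1+1/\ell_2<1 .
\]
For $1<q<\infty$, the projection $P$ is bounded on $L^{q,r}$ and symmetric for
$\dual{\cdot,\cdot}$. The spaces $L^{q,r}_\sigma$ are the real interpolation
spaces of the $L^q_\sigma$. If $r<\infty$, then $C^\infty_{0,\sigma}$ is dense
in $L^{q,r}_\sigma$, whose dual is $L^{q',r'}_\sigma$; see
\cite[Section 5]{BM95}. By density, $L^{3,r}\subset L^{3,\infty}_0$ and
$L^{3,r}_\sigma\subset L^{3,\infty}_{0,\sigma}$ for $r<\infty$. Since
multiplication by a bounded function and $P$ both map $C_0^\infty$ into $L^3$,
it follows that
\begin{equation}\label{L0}
L^\infty\cdot L^{3,\infty}_0\subset L^{3,\infty}_0,\qquad
PL^{3,\infty}_0\subset L^{3,\infty}_{0,\sigma}.
\end{equation}

\subsection{$L^p$-$L^q$ Type Estimates for the Oseen Semigroup}
For $1<q<\infty$, the operator $-L$ with domain $W^{2,q}\cap W^{1,q}_0\cap
L^q_\sigma$ generates an analytic $C_0$-semigroup $S(t)$ on $L^q_\sigma$
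\cite{Miy82}. It is consistent in $q$, and its adjoint $S^*(t)$ is obtained by
changing the sign of $u_\infty$. Interpolation of the resolvent shows that $L$
is also sectorial in $L^{q,r}_\sigma$, with a domain that is not dense if
$r=\infty$. The elements $f$ of this domain vanish on $\partial\Omega$ and have
$\nabla f,\nabla^2f\in L^{q,r}$. In particular, $S(t)$ is an analytic function
of $t>0$ in the operator norm of $L^{q,r}_\sigma$.

The next estimates are those of Kobayashi-Shibata \cite{KS98} and
Enomoto-Shibata \cite{ES05}. They are stated in this form, for a more general
system, in \cite[Proposition 2.2 and Theorem 2.1]{His20}. In this subsection
$\nu=\frac32(\frac1\ell-\frac1q)$.

\begin{proposition}\label{known}
Let $1<\ell<\infty$ and $\ell\le q\le\infty$. There is $C=C(\gamma,\ell,q)$
such that, for $f\in L^\ell_\sigma$ and $t>0$,
\begin{align*}
\|S(t)f\|_q&\le Ct^{-\nu}\|f\|_\ell,\\
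\|\nabla S(t)f\|_q&\le Ct^{-\frac12-\nu}\|f\|_\ell
\quad\text{if $q\le3$, or if $q<\infty$ and $t\le1$.}
\end{align*}
The same is true of $S^*(t)$.
\end{proposition}

Let $G(t)$ be the adjoint of $\nabla S^*(t)P$:
\begin{equation}\label{G}
\dual{G(t)F,\psi}=\dual{F,\nabla S^*(t)P\psi}.
\end{equation}
It maps $L^\ell$ into $L^q_\sigma$ for $1<\ell\le q<\infty$, and
$G(t+s)=S(s)G(t)$. If $F$ and $\Div F$ are finite sums of fields in spaces
$L^\ell$, $1<\ell<\infty$, then
\begin{equation}\label{parts}
G(t)F=-S(t)P\Div F .
\end{equation}
Indeed, for $\psi\in C_0^\infty$ the field $S^*(t)P\psi$ belongs to every
$W^{1,\ell}_0$, so we may integrate by parts in \eqref{G}.

\begin{lemma}\label{lin}
Let $1<\ell<q\le\infty$, $1\le r\le\infty$ and $t>0$. Then
\begin{align}
\|S(t)Pf\|_{q,1}&\le Ct^{-\nu}\|f\|_{\ell,\infty},\label{e1}\\
\|\nabla S(t)Pf\|_{q,1}&\le Ct^{-\frac12-\nu}\|f\|_{\ell,\infty}
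 &&\text{if $t\le1$ and $q<\infty$},\label{e2}\\
\|G(t)F\|_{q,1}&\le Ct^{-\frac12-\nu}\|F\|_{\ell,\infty}
 &&\text{if $t\le1$ or $\ell>3/2$},\label{e3}\\
\|S(t)Pf\|_{\ell,r}&\le C\|f\|_{\ell,r},\label{e4}\\
\|\nabla S(t)Pf\|_{\ell,r}&\le Ct^{-\frac12}\|f\|_{\ell,r}
 &&\text{if $t\le1$}.\label{e5}
\end{align}
\end{lemma}

\begin{proof}
All five bounds hold between Lebesgue spaces by Proposition \ref{known}. For
\eqref{e3} this follows by duality if $q<\infty$, and then from
$G(t)=S(t/2)G(t/2)$ if $q=\infty$. Every condition on the exponents is open.
Interpolation thus gives \eqref{e4} and \eqref{e5}. In the other three bounds,
interpolation in $\ell$ with $q$ fixed replaces $L^\ell$ by $L^{\ell,\infty}$.
For $q<\infty$ we then replace $L^q$ by $L^{q,1}$ using
$\|g\|_{q,1}^2\le C\|g\|_{q_0}\|g\|_{q_1}$, where $\ell<q_0<q<q_1<\infty$ and
$2/q=1/q_0+1/q_1$.
\end{proof}

\subsection{Key Estimate for the Duhamel Term}
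Put
\[
DF(t)=\int_0^tG(r)F(t-r)\,dr .
\]
The semigroup property gives, for $\tau,t>0$,
\begin{equation}\label{restart}
DF(\tau+t)=S(t)DF(\tau)+D[F(\tau+\cdot)](t).
\end{equation}

\begin{lemma}\label{key}
Let $3\le p<\infty$, $m<q<p$ and $0\le\mu\le1/2$. Let $t>0$, with $t\le1$ if
$p=3$. Suppose that $F\in C((0,\infty);L^{m,\infty})$ and
$\|F(s)\|_{m,\infty}\le Ms^{-\mu}$ for $0<s<t$. Then the integral $DF(t)$
converges absolutely in $L^{q,1}_\sigma$, and
\begin{align}
\|DF(t)\|_{q,1}&\le C(\gamma,p,q)\,Mt^{\frac32(\frac1q-\frac1p)-\mu},
\label{k1}\\
\|DF(t)\|_{p,\infty}&\le C(\gamma,p)\,Mt^{-\mu}.\label{k2}
\end{align}
If $p>3$, then $DF\in C((0,\infty);L^{q,1}_\sigma\cap L^{p,\infty}_\sigma)$.
\end{lemma}

\begin{proof}
Put $a=\frac32(\frac1q-\frac1p)>0$ and $b=\frac3{2p}$. By \eqref{e3},
\[
\|G(r)\|_{L^{m,\infty}\to L^{q,1}}\le Cr^{a-1},\qquad
\|G(r)\|_{L^{m,\infty}\to L^\infty}\le Cr^{-b-1}\qquad(0<r<t).
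\]
For $\rho>0$ write $DF(t)=g_1+g_2$, where $g_1$ is the integral over $r<\rho$
and $g_2$ is the integral over $r>\rho$. With $A=Mt^{-\mu}$ we have
\begin{equation}\label{split}
\|g_1\|_{q,1}\le CA\rho^{a},\qquad\|g_2\|_\infty\le CA\rho^{-b}.
\end{equation}
To see this on the range $r\le t/2$, use $(t-r)^{-\mu}\le2t^{-\mu}$. The range
$r>t/2$ contributes at most $CAt^a$ to the first norm, and only when $t<2\rho$.
It contributes at most $CAt^{-b}$ to the second, and only when $t>\rho$.

Taking $\rho=t$ gives \eqref{k1}. For \eqref{k2}, fix one admissible $q$ and
enlarge $C$ so that also $\|g_1\|_q\le CA\rho^a$. Given $\lambda>0$, choose
$\rho$ with $CA\rho^{-b}=\lambda/2$. Since $(a+b)q=3/2=bp$, Chebyshev's
inequality yields
\[
|\{|DF(t)|>\lambda\}|\le|\{|g_1|>\lambda/2\}|\le\rho^{(a+b)q}
=(2CA/\lambda)^p .
\]

Finally, let $p>3$ and $0<\tau<t_0$. By \eqref{restart}, for $t>\tau$,
\[
DF(t)=S(t-\tau)DF(\tau)+\int_0^{t-\tau}G(r)F(t_0)\,dr
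+D[F(\tau+\cdot)-F(t_0)](t-\tau).
\]
The first two terms are continuous at $t_0$ in both spaces. By \eqref{k1} and
\eqref{k2} with $\mu=0$, the third tends to zero as $\tau\uparrow t_0$,
uniformly for $|t-t_0|<t_0-\tau$. Hence $DF$ is continuous at $t_0$.
\end{proof}

\section{Global-in-Time Generalized Mild Solution}\label{s3}

From now on $3<p<\infty$ is fixed and \eqref{small} holds.

\subsection{Existence and Uniqueness}
We shall solve
\begin{equation}\label{IE}
v=\Phi(v):=S(\cdot)v_0+D\mathcal F(v)
\end{equation}
with the help of the identity
\begin{equation}\label{diff}
\mathcal F(u)-\mathcal F(v)=(u+w)\otimes(u-v)+(u-v)\otimes(v+w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} In each product in \eqref{diff}, measure $u-v$ in
$L^{p,\infty}$ and the other factor in $L^{3,\infty}$. Apply Lemma \ref{key}
with $\mu=\theta$ and $q=3$, and use \eqref{e1} and \eqref{e4} for
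$S(\cdot)v_0$. We find that $\Phi$ maps $X_p$ into itself and that, for some
$C_0=C_0(\gamma,p)\ge1$,
\begin{gather*}
\|\Phi(0)\|_{X_p}\le C_0\|v_0\|_{3,\infty},\\
\|\Phi(u)-\Phi(v)\|_{X_p}\le
C_0\big(\|u\|_{X_p}+\|v\|_{X_p}+2\|w\|_{3,\infty}\big)\|u-v\|_{X_p}.
\end{gather*}
If $C_0(4C_0+2)\delta\le1/2$, then $\Phi$ is a contraction of the closed ball
of radius $2C_0\|v_0\|_{3,\infty}$. Let $v$ be its fixed point.

Pairing \eqref{IE} with $\psi\in L^{3/2,1}_\sigma$ and using \eqref{G} gives
\eqref{weak}. For $m<q<3$, \eqref{k1} shows that
$\|D\mathcal F(v)(t)\|_{q,1}\le Ct^{\frac32(\frac1q-\frac13)}\to0$ as $t\to0$.
Therefore $\dual{v(t),\psi}\to\dual{v_0,\psi}$ for
$\psi\in C^\infty_{0,\sigma}$. As $v$ is bounded in $L^{3,\infty}$, the same
holds for all $\psi\in L^{3/2,1}_\sigma$.

\emph{Uniqueness.} Let $u\in X_3$ satisfy \eqref{weak} for all
$\psi\in C^\infty_{0,\sigma}$, and put $d=u-v$. Suppose that $d$ does not
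vanish identically, and let $\tau\ge0$ be the infimum of the times at which
$d\ne0$. For $0<t\le1$, \eqref{weak} gives
\[
d(\tau+t)=D\big[(\mathcal F(u)-\mathcal F(v))(\tau+\cdot)\big](t).
\]
Use \eqref{diff} and \eqref{k2} with the exponent $3$ in place of $p$ and with
$\mu=0$. On $I=(\tau,\tau+h)$, $h\le1$, we obtain
\[
\sup_I\|d\|_{3,\infty}\le C_1(\gamma)
\Big(\sup_I\|u\|_{3,\infty}+\sup_I\|v\|_{3,\infty}+2\|w\|_{3,\infty}\Big)
\sup_I\|d\|_{3,\infty}.
\]
Put $\eta=1/(8C_1)$ and require $2C_0\delta\le\eta$. For small $h$ we have
$\sup_I\|u\|_{3,\infty}<\eta$. This is the hypothesis on $u$ if $\tau=0$, and
it follows from continuity and $u(\tau)=v(\tau)$ if $\tau>0$. The factor in
front of $\sup_I\|d\|_{3,\infty}$ is then at most $1/2$. So $d=0$ on $I$,
contrary to the choice of $\tau$.
\end{proof}

\subsection{The Neumann Series}
Put $v(0)=v_0$. For $\tau\ge0$ let $v^\tau=v(\tau+\cdot)$, and define a linear
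operator by
\[
K_\tau z=D\big[(v^\tau+w)\otimes z+z\otimes w\big].
\]
Clearly $\|v^\tau\|_{X_p}\le\|v\|_{X_p}\le2C_0\delta$. By \eqref{IE} and
\eqref{restart},
\begin{equation}\label{linear}
v^\tau=S(\cdot)v(\tau)+K_\tau v^\tau .
\end{equation}
The tensor in the definition of $K_\tau z$ has $L^{m,\infty}$-norm at most
$C\delta\|z(s)\|_{p,\infty}$ at time $s$. After decreasing $\delta$, Lemma
\ref{key} gives, for $z\in X_p$, $0\le\mu\le1/2$ and $m<q<p$,
\begin{gather}
\|K_\tau z\|_{X_p}\le\tfrac12\|z\|_{X_p},\qquad
[K_\tau z]_\mu\le\tfrac12[z]_\mu,\label{K1}\\
\|K_\tau z(t)\|_{q,1}\le C_q\,t^{\frac32(\frac1q-\frac1p)-\mu}[z]_\mu .
\label{K2}
\end{gather}
Hence, for $b\in L^{3,\infty}_\sigma$, the series
\[
R_\tau b=\sum_{n=0}^\infty K_\tau^n\big(S(\cdot)b\big)
\]
converges in $X_p$, and \eqref{linear} says that $v^\tau=R_\tau v(\tau)$.

\begin{lemma}\label{neu}
Let $0<T\le\infty$ and $|z|=\sup_{0<t<T}t^\mu\|z(t)\|_Y$, where $\|z\|_Y$ is
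$\|z\|_{p,\infty}$, $\|z\|_\infty$ or $\|z\|_\infty+\|\nabla z\|_{3,\infty}$.
If $|K_\tau z|\le\frac12|z|$ for all $z\in X_p$, then
$|R_\tau b|\le2|S(\cdot)b|$.
\end{lemma}

\begin{proof}
The $n$-th term of the series has norm at most $2^{-n}|S(\cdot)b|$. If this is
finite, then at each $t<T$ the series converges absolutely in the Banach space
$Y$, and its sum is $R_\tau b(t)$.
\end{proof}

In particular, by \eqref{K1},
\begin{equation}\label{R1}
[R_0b]_\mu\le2[S(\cdot)b]_\mu\qquad(0\le\mu\le1/2).
\end{equation}

\subsection{$L^{3,\infty}$- and $L^{3,r}$-Asymptotic Stability}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We have $m<\alpha<3$, so $\mu=\frac32(\frac1\alpha-\frac1p)$ lies in
$(0,1/2)$. By \eqref{R1} and \eqref{e1},
$[v]_\mu\le C\|v_0\|_{\alpha,\infty}$. This is the case $q=p$. For $q=\alpha$
and $q=3$, write $v=S(\cdot)v_0+K_0v$ and apply \eqref{e4}, \eqref{e1} and
\eqref{K2}.

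(ii) We have continuous inclusions
$L^{3,1}_\sigma\subset Z\subset L^{3,\infty}_{0,\sigma}$, and
$C^\infty_{0,\sigma}$ is dense in $Z$. Let $b\in C^\infty_{0,\sigma}$. Then
$S(\cdot)b$ is continuous on $[0,\infty)$ with values in
$L^2_\sigma\cap L^4_\sigma\subset L^{3,1}_\sigma$, and
$\|S(t)b\|_{3,1}\le Ct^{-1/4}\|b\|_2$. By density and \eqref{e4},
$S(\cdot)v_0$ belongs to $BC([0,\infty);Z)$ and tends to zero as $t\to\infty$.

By Lemma \ref{key}, $K_0v=v-S(\cdot)v_0$ belongs to
$BC((0,\infty);L^{3,1}_\sigma)$. It remains to show that
\begin{equation}\label{fluct}
\|K_0v(t)\|_{3,1}\to0\qquad\text{as $t\to0$ and as $t\to\infty$}.
\end{equation}
Write $v=R_0b+R_0(v_0-b)$ with $b\in C^\infty_{0,\sigma}$. Since
$b\in L^p\cap L^m$, \eqref{R1} shows that $[R_0b]_0$ and $[R_0b]_{1/2}$ are
finite. It also gives $[R_0(v_0-b)]_\theta\le C\|v_0-b\|_{3,\infty}$. Therefore
\eqref{K2} with $q=3$ yields
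\[
\|K_0v(t)\|_{3,1}\le C_b\min\{t^\theta,t^{\theta-\frac12}\}
+C\|v_0-b\|_{3,\infty}.
\]
As $0<\theta<1/2$ and the last term can be made arbitrarily small,
\eqref{fluct} follows.
\end{proof}

\section{Global-in-Time Mild Solution}\label{s4}

In this section $w$ satisfies Assumption \ref{A}, and $C_w$ denotes constants
that may depend on $\beta$ and on the norms listed there. Put
\[
\|z\|_{Y_0}=\|z\|_\infty,\qquad
\|z\|_{Y_1}=\|z\|_\infty+\|\nabla z\|_{3,\infty}.
\]

\subsection{Local-in-Time Smoothing}

\begin{lemma}\label{smooth}
After decreasing $\delta=\delta(\gamma,p)$, there is $T\in(0,1]$, depending on
$w$ but not on $\tau$, such that for $\tau\ge0$ and $0<t<T$,
\begin{align}
t^{\frac12}\|v(\tau+t)\|_{Y_1}&\le C\|v(\tau)\|_{3,\infty},\label{s41}\\
t^{\frac12}\|v(\tau+t)\|_\infty&\le C\|v(\tau)\|_{p,\infty}.\label{s42}
\end{align}
Moreover, $\nabla K_\tau v^\tau(t)\in L^{3,1}$.
\end{lemma}

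\begin{proof}
Let $z\in X_p$ and $F=(v^\tau+w)\otimes z+z\otimes w$. We claim that, for
$j=0,1$, $s>0$ and $0<r\le1$,
\begin{equation}\label{kernel}
\|G(r)F(s)\|_{Y_j}\le
\big(C\delta\,r^{\theta-1}s^{-\theta}+C_wr^{-\kappa}\big)\|z(s)\|_{Y_j},
\end{equation}
with $C=C(\gamma,p)$. Recall that
$\|v^\tau(s)\|_{p,\infty}\le2C_0\delta s^{-\theta}$.

For the $L^\infty$-norm, apply \eqref{e3} with $q=\infty$. Take $\ell=p$ for
$v^\tau\otimes z$, and $\ell=3\beta/(3-\beta)$ for the terms containing $w$.
The resulting powers of $r$ are $-\frac12-\frac3{2p}=\theta-1$ and
$-\frac12-\frac{3-\beta}{2\beta}=-\kappa$.

For the gradient, we may assume $\|z(s)\|_{Y_1}<\infty$. Since $v^\tau$, $w$
and $z$ are divergence free, \eqref{parts} gives
\begin{equation}\label{conv}
G(r)F=-S(r)P\big[(v^\tau\cdot\nabla)z+(w\cdot\nabla)z+(z\cdot\nabla)w\big].
\end{equation}
By the weak H\"older inequality, at time $s$,
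\[
\|(v^\tau\cdot\nabla)z\|_{m,\infty}\le C\delta s^{-\theta}\|z\|_{Y_1},\qquad
\|(w\cdot\nabla)z+(z\cdot\nabla)w\|_{\beta,\infty}\le C_w\|z\|_{Y_1}.
\]
Apply \eqref{e2} with $q=3$, and with $\ell=m$ and $\ell=\beta$ respectively.
The powers of $r$ are again $\theta-1$ and $-\kappa$. This proves
\eqref{kernel}, even with the gradient measured in $L^{3,1}$.

Now put $|z|_j=\sup_{0<t<T}t^{1/2}\|z(t)\|_{Y_j}$. Integrate \eqref{kernel}
with $r=t-s$. As $0<\theta<1/2$ and $\kappa<1$, the two Beta integrals
converge, and
\[
|K_\tau z|_j\le\big(C\delta+C_wT^{1-\kappa}\big)|z|_j .
\]
Choose first $\delta$ and then $T$ so that the factor is at most $1/2$. Lemma
\ref{neu} gives $|v^\tau|_j\le2|S(\cdot)v(\tau)|_j$. By \eqref{e1} and
\eqref{e5}, $|S(\cdot)b|_1\le C\|b\|_{3,\infty}$ and
$|S(\cdot)b|_0\le C\|b\|_{p,\infty}$. This proves \eqref{s41} and \eqref{s42}.
The last assertion follows from the $L^{3,1}$ form of \eqref{kernel} with
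$z=v^\tau$.
\end{proof}

\subsection{Mild Solution and $L^\infty$-Asymptotic Stability}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Use \eqref{s41} with $\tau=0$ if $t<T$, and with $\tau=t-T/2$ otherwise.
This gives \eqref{Y}. For $t\ge1$, \eqref{s42} gives
\[
\|v(t)\|_\infty\le C_w\|v(t-T/2)\|_{p,\infty}\le C_w[v]_\mu\,t^{-\mu}
\qquad(0\le\mu\le1/2).
\]
Taking $\mu=\theta$ yields \eqref{inf1}. Taking
$\mu=\frac32(\frac1\alpha-\frac1p)$ and using Theorem \ref{T2} (i) yields
\eqref{inf2}.

(ii) By \eqref{Y}, $v(s)\in Y_1$ for all $s>0$. As in \eqref{conv}, it follows
that $G(t-s)\mathcal F(v(s))=-S(t-s)PN(v(s))$. Thus \eqref{IE} is \eqref{mild},
and the integral converges absolutely in $L^{3,1}$. Theorem \ref{T2} (ii) gives
$v(t)\to v_0$ in $L^{3,\infty}$, so $v$ is a mild solution. Any other mild
solution $u$ satisfies \eqref{weak} by integration by parts, and
$\|u(t)\|_{3,\infty}\to\|v_0\|_{3,\infty}<\eta$ as $t\to0$. Hence $u=v$ by
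Theorem \ref{T1}.

Finally, by \eqref{linear},
\[
\nabla v(\tau+t)=\nabla S(t)v(\tau)+\nabla K_\tau v^\tau(t)\qquad(0<t<T).
\]
The second term lies in $L^{3,1}\subset L^{3,\infty}_0$. Since
$v(\tau)\in L^{3,\infty}_{0,\sigma}$, \eqref{e5} shows that the first term is
an $L^{3,\infty}$-limit of fields $\nabla S(t)b\in L^3$ with
$b\in C^\infty_{0,\sigma}$. So it also lies in $L^{3,\infty}_0$.
\end{proof}

\section{Global-in-Time Strong Solution}\label{s5}

We use the following standard fact \cite[Theorem 4.3.1]{Lun95}. Let $-L$ be a
sectorial operator in a Banach space $X$, not necessarily densely defined. Let
$b\in X$, and let $f:[0,1]\to X$ be H\"older continuous. Then
$u(t)=e^{-tL}b+\int_0^te^{-(t-s)L}f(s)\,ds$ belongs to
$C^1((0,1];X)\cap C((0,1];D(L))$ and satisfies $u'+Lu=f$ on $(0,1]$.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $X=L^{3,\infty}_\sigma$. Under Assumption \ref{B}, $PN$ is the sum of a
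bounded linear map and a bounded quadratic map from $Y_1$ to $X$. So it is
Lipschitz on bounded sets. Fix $\tau>0$ and put $f(s)=-PN(v(\tau+s))$. By
\eqref{Y}, $f$ is bounded in $X$, and by \eqref{linear} and \eqref{conv},
\begin{equation}\label{voc}
v(\tau+t)=S(t)v(\tau)+\int_0^tS(t-s)f(s)\,ds .
\end{equation}
For $0<r\le1$, \eqref{e1} and \eqref{e5} give
$\|S(r)\|_{X\to Y_1}\le Cr^{-1/2}$. Since $S'(r)=-S(r/2)LS(r/2)$, analyticity
gives $\|S'(r)\|_{X\to Y_1}\le Cr^{-3/2}$. For $0<t<t+h\le1$ we deduce from
\eqref{voc} that
\begin{align*}
\|v(\tau+t+h)-v(\tau+t)\|_{Y_1}
&\le Cht^{-\frac32}+C\int_0^\infty\min\{r^{-\frac12},hr^{-\frac32}\}\,dr
+C\int_0^hr^{-\frac12}\,dr\\
&\le C\big(ht^{-\frac32}+h^{\frac12}\big).
\end{align*}
As $\tau$ is arbitrary, $v$ is locally H\"older continuous on $(0,\infty)$ with
values in $Y_1$. Hence $f$ is H\"older continuous on $[0,1]$ with values in
$X$. The fact quoted above now shows that $v_t,Lv\in C((0,\infty);X)$ and that
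\eqref{P} holds in $X$. So $v$ is a strong solution, and it is unique by
Theorem \ref{T3} (ii).

By Theorem \ref{T2} (ii), $v$ takes values in the closed subspace
$L^{3,\infty}_{0,\sigma}$ of $X$, and therefore so does $v_t$. Moreover,
\[
Lv+P(v\cdot\nabla)w=-v_t-P\big((v+w)\cdot\nabla\big)v .
\]
The right-hand side is continuous in $X$. It lies in $L^{3,\infty}_{0,\sigma}$
by \eqref{L0}, because $v+w\in L^\infty$ and $\nabla v\in L^{3,\infty}_0$. This
proves \eqref{reg}. If $\nabla w\in L^{3,\infty}_0$, then \eqref{L0} applies to
$P(v\cdot\nabla)w$ as well.
\end{proof}

\section{Appendix: Sharpness of the Regularity of $Lv$}\label{s6}

The following example is not used in the proofs above. It shows that the term
$P(v\cdot\nabla)w$ cannot be dropped from \eqref{reg}.

\begin{proposition}
Let $u_\infty=0$ and $p>6$. There are a stationary solution $w$ and a datum
$v_0\in C^\infty_{0,\sigma}$, both arbitrarily small in $L^{3,\infty}$, such
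that $\nabla w\in L^2$, Assumption \ref{B} holds for every $\beta$, and
$Lv(t)\notin L^{3,\infty}_{0,\sigma}$ for all small $t>0$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Omega$ and write $y=x-x_0$, $\omega=y/|y|$. Take
$\chi\in C_0^\infty(\Omega)$ equal to $1$ near $x_0$, and put
$w=\varepsilon\operatorname{curl}(\chi|y|e_3)$ with $\varepsilon>0$ small. This
field is bounded, divergence free and compactly supported, and
$|\nabla w|\le C/|y|$. So it has all the required integrability. It solves
\eqref{NS} with $F_0=w\otimes w-\nabla w$. Choose a small
$v_0\in C^\infty_{0,\sigma}$ with $v_0(x_0)\ne0$.

By \eqref{R1}, $[v]_0<\infty$. Thus $\mathcal F(v)$ is bounded in
$L^{p/2,\infty}$, and \eqref{e3} gives
$\|v(t)-S(t)v_0\|_\infty\le Ct^{\frac12-\frac3p}$. Also $S(t)v_0\to v_0$ in
$W^{2,2}\subset L^\infty$ as $t\to0$. The field $v(t)\in D(L)$ is continuous in
$x$, and we conclude that $c=v(x_0,t)\ne0$ for small $t>0$. Fix such a $t$.

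The field $((v(t)-c)\cdot\nabla)w$ has compact support, is bounded away from
$x_0$, and is $o(1/|y|)$ at $x_0$. So it belongs to $L^{3,\infty}_0$. The field
$g=(c\cdot\nabla)w$ is divergence free with compact support in $\Omega$, so
$Pg=g$. By \eqref{reg} and \eqref{L0}, $Lv(t)+g\in L^{3,\infty}_{0,\sigma}$.
Near $x_0$, however,
\[
g=\varepsilon|y|^{-1}\big(c-(c\cdot\omega)\omega\big)\times e_3 .
\]
This does not vanish identically: take $\omega\perp c$ if $c\times e_3\ne0$,
and $\omega=(e_1+e_3)/\sqrt2$ otherwise. Hence
$\lambda^3|\{|g|>\lambda\}|$ has a positive limit as $\lambda\to\infty$. For
elements of $L^{3,\infty}_0$ this limit is zero. Thus
$g\notin L^{3,\infty}_0$, and so $Lv(t)\notin L^{3,\infty}_{0,\sigma}$.
\end{proof}

\end{document}
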